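\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbf E}
\newcommand{\one}{\mathbf 1}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}

\begin{document}

\title{Sidon Series on Sets of Positive Measure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a connected compact abelian group with Haar measure $\mu$, let
$E=\{\gamma_n\}$ be a Sidon set of characters of $G$, and let $r_n$ be the
Rademacher functions. We prove that for every set $A\subset G$ of positive
measure there is a constant $C$, depending only on $E$ and $A$, such that
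$$
\E\left\|\sum_{n=1}^N a_nr_n\right\|
\le C\int_A\left\|\sum_{n=1}^N a_n\gamma_n\right\|d\mu
$$
for all $a_1,\ldots,a_N$ in any Banach space. This extends Zygmund's local
theorem on lacunary series to all Sidon sets and all Banach spaces. After
finitely many characters are discarded, the distribution function on $A$ is
equivalent to that of the Rademacher series, up to an arbitrarily small
additive error, with constants depending only on $\mu(A)$ and the Sidon
constant. We deduce a zero--one law for Banach valued Sidon series, and the
lower half of the law of the iterated logarithm for every Sidon set, taken in
any order.
\end{abstract}

\section{Introduction}

Throughout, $G$ is a compact abelian group, written additively, and $\mu$ is
its Haar probability measure. The dual group $\Gamma$ is written
multiplicatively. Subsets of $G$ are Borel sets. For a regular complex measure
$\sigma$ on $G$ and $\gamma\in\Gamma$, we write
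$\sigma(\gamma)=\int\gamma\,d\sigma$. The letter $B$ stands for a complex
Banach space, and $r_1,r_2,\ldots$ for the Rademacher functions.

\begin{definition}
A set $E=\{\gamma_n\}$ of distinct characters is a Sidon set if, for some
constant $S$, all finitely supported scalar sequences $(t_n)$ satisfy
\begin{equation}
\sum_n|t_n|\le S\,\Big\|\sum_n t_n\gamma_n\Big\|_\infty .
\label{eq:sidon}
\end{equation}
The least such $S$ is the Sidon constant $S(E)$.
\end{definition}

By duality, for every bounded sequence $(\lambda_n)$ there is then a measure
$\sigma$ with $\sigma(\gamma_n)=\lambda_n$ and
$\|\sigma\|\le S(E)\sup|\lambda_n|$; see \cite[Section 5.7]{Ru}. Pisier
\cite{Pi} showed that the sums $\sum a_n\gamma_n$ and $\sum a_nr_n$, with
$a_n\in B$, have equivalent moments. Asmar and Montgomery-Smith strengthened
this as follows.

\begin{theorem}[{\cite[Theorem 1.3]{AM}}]
\label{th:AM}
If $E=\{\gamma_n\}$ is a Sidon set, then there is a constant $c$, depending
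only on $S(E)$, such that for all $a_1,\ldots,a_N\in B$ and $\alpha>0$,
$$
c^{-1}P\Big[\Big\|\sum_{n=1}^N a_nr_n\Big\|\ge c\alpha\Big]
\le\mu\Big[\Big\|\sum_{n=1}^N a_n\gamma_n\Big\|\ge\alpha\Big]
\le cP\Big[\Big\|\sum_{n=1}^N a_nr_n\Big\|\ge c^{-1}\alpha\Big].
$$
\end{theorem}

The second inequality turns almost sure upper bounds for Rademacher series into
almost everywhere upper bounds for Sidon series. The first does not do the same
for lower bounds. If $\sum a_nr_n$ diverges almost surely, it shows only that
$\sum a_n\gamma_n$ diverges on a set of measure at least $c^{-1}$. To get
divergence almost everywhere, one has to bound the Sidon series from below on
an {\em arbitrary} set of positive measure.

For scalar series with Hadamard gaps, such a bound is a classical theorem of
Zygmund \cite[Chapter V, Section 6]{Zy}. Mikheev \cite{Mi} extended it to a
class of sets of integers that includes the Sidon sets, and Nazarov \cite{Na}
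made Zygmund's theorem quantitative. These results concern scalar
coefficients, and rest on orthogonality. Interpolation by measures, on the
other hand, works in every Banach space, and D\'echamps-Gondim \cite{DG} proved
that on a connected group the interpolating measures can be carried by any
compact set with nonempty interior. Bourgain \cite{Bo} showed that for Sidon
sets whose gaps tend to infinity, the norms of these measures can be bounded
independently of that compact set, once finitely many characters are removed.
For general Sidon sets this is false, as $\{4^j,4^j+1\}$ shows. So one cannot
pass from open sets to measurable sets by a density argument alone.

As far as we know, it has remained open whether Zygmund's theorem holds for
Banach valued Sidon series. We prove that it does.

\begin{theorem}
\label{th:main}
Let $G$ be connected, let $E=\{\gamma_n\}$ be a Sidon set, and let $\mu(A)>0$.
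There is a constant $c$, depending only on $S(E)$ and $\mu(A)$, with the
following property. For every $\delta>0$ there is an $n_0=n_0(E,A,\delta)$ such
that, for every Banach space $B$, all sums
$$
f=\sum_{n_0<n\le N}a_n\gamma_n,\qquad X=\sum_{n_0<n\le N}a_nr_n
\qquad(a_n\in B),
$$
and all $\alpha>0$, we have
\begin{equation}
c^{-1}P\big[\|X\|\ge c\alpha\big]-\delta
\le\mu\big[x\in A:\|f(x)\|\ge\alpha\big]
\le cP\big[\|X\|\ge c^{-1}\alpha\big].
\label{eq:main}
\end{equation}
If $A$ is open, the same is true with $\delta=0$.
\end{theorem}

If the constant is allowed to depend on $E$ and $A$, no character has to be
discarded.

\begin{theorem}
\label{th:zyg}
Let $G$ be connected, let $E=\{\gamma_n\}$ be a Sidon set, and let $\mu(A)>0$.
There is a constant $C=C(E,A)$ such that, for every Banach space $B$ and all
$a_1,\ldots,a_N\in B$,
\begin{equation}
\mu\Big[x\in A:\Big\|\sum_{n=1}^Na_n\gamma_n(x)\Big\|\ge
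C^{-1}\Big(\E\Big\|\sum_{n=1}^Na_nr_n\Big\|^2\Big)^{1/2}\Big]\ge C^{-1}.
\label{eq:zyg}
\end{equation}
\end{theorem}

The inequality in the abstract follows at once. Neither connectedness nor the
term $\delta$ can be omitted (Remark \ref{rem:sharp}). As applications, we show
that a Banach valued Sidon series converges either almost everywhere or almost
nowhere (Theorem \ref{th:01}), and that
$$
0<\limsup_{N\to\infty}
\frac{|\gamma_1(x)+\cdots+\gamma_N(x)|}{\sqrt{N\log\log N}}<\infty
\qquad\mbox{for almost every }x
$$
(Corollary \ref{cor:lil}). Although this last statement is scalar, its proof
uses coefficients in $\ell_\infty$.

The main step is Lemma \ref{lem:main}. It produces measures with arbitrarily
small support, and with norms independent of that support, which attach
independent signs to clusters of at most $S(E)^2$ characters. Nazarov's form of
Tur\'an's lemma then separates the characters within a cluster. Finally we pass
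to distribution functions by taking maxima of independent copies, a method due
to Asmar and Montgomery-Smith \cite{AM}.

\section{A principle of local interpolation}

In this section $G$ need not be connected. We fix a Sidon set
$E=\{\gamma_n\}$ and put $S=S(E)$. For a finite set $J$ of indices, we identify
$(r_n)_{n\in J}$ with the coordinates $\varepsilon=(\varepsilon_n)$ on
$\Omega=\{-1,1\}^J$, which carries the uniform probability. The main lemma is
preceded by four shorter ones.

For a bounded random variable $h\ge0$, with independent copies
$h^{(1)},h^{(2)},\ldots$, and for $p\ge1$ and an integer $\nu\ge1$, let
$$
M_{p,\nu}(h)=\Big(\E\max_{j\le\nu}\,(h^{(j)})^p\Big)^{1/p}.
$$
On any fixed probability space, $M_{p,\nu}$ is monotone and subadditive, and
$\|h\|_p\le M_{p,\nu}(h)\le\nu^{1/p}\|h\|_p$. We write $h\prec g$ if
$\E\Phi(h)\le\E\Phi(g)$ for every nondecreasing convex function $\Phi$ on
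$[0,\infty)$. Here $h$ and $g$ may be defined on different spaces.

We use two standard facts on a Rademacher sum $X=\sum a_nr_n$ in a Banach
space; see \cite[Chapter 4]{LT} and \cite{Pi}. They are the contraction
principle for complex multipliers,
\begin{equation}
\Big\|\sum\lambda_na_nr_n\Big\|\prec2\max|\lambda_n|\,\|X\|,
\label{eq:contr}
\end{equation}
and Kahane's inequality, with Borell's constant,
\begin{equation}
(\E\|X\|^4)^{1/4}\le\sqrt3\,(\E\|X\|^2)^{1/2}.
\label{eq:kahane}
\end{equation}
We also use the Paley--Zygmund inequality: if $Z\ge0$ is bounded and not zero,
then
\begin{equation}
P[Z\ge\tfrac12\E Z]\ge\frac{(\E Z)^2}{4\,\E Z^2}.
\label{eq:PZ}
\end{equation}
The first lemma records Pisier's argument \cite{Pi} in the form that we need.

\begin{lemma}
\label{lem:dom}
Let $f=\sum_{n\in J}a_n\gamma_n$ and $X=\sum_{n\in J}a_nr_n$, where
$a_n\in B$.
\begin{enumerate}
\item[(a)] If $h\prec g$, then $M_{p,\nu}(h)\le M_{p,\nu}(g)$.
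\item[(b)] If $h\ge0$ is a bounded function on $G$ and $\|\sigma\|\le L$, then
$\int h(\cdot+y)\,d|\sigma|(y)\prec Lh$.
\item[(c)] $\|\sum_{n\in J}\lambda_na_n\gamma_n\|\prec
S\max|\lambda_n|\,\|f\|$ for all scalars $\lambda_n$.
\item[(d)] $\|f\|\prec2S\|X\|$.
\item[(e)] $M_{4,\nu}(\|f\|)\le4S\,M_{2,\nu}(\|X\|)$.
\end{enumerate}
\end{lemma}

{\bf Proof.} For (a), replace the copies of $h$ by copies of $g$ one at a time,
noting that $u\mapsto\max(u,v)^p$ is nondecreasing and convex. Part (b) follows
from Jensen's inequality and the invariance of $\mu$. For (c), take $\sigma$
with $\sigma(\gamma_n)=\lambda_n$ and $\|\sigma\|\le S\max|\lambda_n|$. Then
$$
\sum_{n\in J}\lambda_na_n\gamma_n(x)=\int f(x+y)\,d\sigma(y),
$$
and (b) applies. By (c), we have
$\|f\|\prec S\|\sum\varepsilon_na_n\gamma_n\|$ for each $\varepsilon\in\Omega$.
Averaging over $\varepsilon$, and using (\ref{eq:contr}) at each point of $G$,
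we get (d). Finally, the maximum of $\nu$ independent copies of $\|X\|$ is the
norm of a Rademacher sum in $\ell_\infty^\nu(B)$. So (\ref{eq:kahane}) gives
$M_{4,\nu}(\|X\|)\le\sqrt3\,M_{2,\nu}(\|X\|)$, and (e) follows from (a) and
(d).

\medskip

The next lemma is the argument of \cite[Lemma 2.3]{AM}. That lemma assumes its
hypotheses for all $\nu$, and we shall have them only for $\nu$ in a finite
range, so we include the proof.

\begin{lemma}
\label{lem:tail}
Let $g,h\ge0$ be bounded random variables such that, for some $\nu$,
$$
M_{2,\nu}(g)\le K\,M_{2,\nu}(h)\qquad\mbox{and}\qquad
M_{4,\nu}(h)\le K'M_{2,\nu}(h).
$$
If $\alpha>0$ and $\frac1{2\nu}\le P[g\ge3K\alpha]\le\frac1\nu$, then
$$
P[h\ge\alpha]\ge\frac1{4K'^4}\,P[g\ge3K\alpha].
$$
\end{lemma}

{\bf Proof.} With probability at least $1-e^{-1/2}>\frac13$, one of $\nu$
independent copies of $g$ is at least $3K\alpha$. Hence
$M_{2,\nu}(g)^2\ge3K^2\alpha^2$. Therefore $Z=\max_{j\le\nu}(h^{(j)})^2$
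satisfies $\E Z\ge3\alpha^2$, and (\ref{eq:PZ}) gives
$$
\nu P[h\ge\alpha]\ge P[Z\ge\tfrac12\E Z]\ge\frac1{4K'^4}.
$$
Since $1/\nu\ge P[g\ge3K\alpha]$, the lemma follows.

\medskip

We next need a form of the well-known fact that Sidon sets contain no large
product sets.

\begin{lemma}
\label{lem:cluster}
If $D\subset\Gamma$ is finite, then $|E\cap\gamma_nD|\le S^2$ for all but
finitely many $n$.
\end{lemma}

{\bf Proof.} Suppose not. Since $D$ has finitely many subsets, there is a set
$F=\{\phi_1,\ldots,\phi_m\}\subset D$ with $m>S^2$ such that
$\gamma_nF\subset E$ for infinitely many $n$. Among these $\gamma_n$ choose
$\chi_1,\ldots,\chi_m$ so that the sets $\chi_kF$ are disjoint. The matrix
$(e^{2\pi ijk/m})_{j,k\le m}$ has operator norm $\sqrt m$, and so
$$
\Big\|\sum_{j,k=1}^me^{2\pi ijk/m}\phi_j\chi_k\Big\|_\infty\le m^{3/2}.
$$
Now (\ref{eq:sidon}) gives $m^2\le Sm^{3/2}$, a contradiction.

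\medskip

When the supremum in (\ref{eq:sidon}) is restricted to a small neighborhood,
the constant may become large. The following lemma says that this does not
happen if random signs are inserted.

\begin{lemma}
\label{lem:random}
Let $V$ be a compact neighborhood of $0$. There is an $n_1$ such that, for
every finite set $J\subset\{n:n>n_1\}$, there are measures $\rho_\varepsilon$
on $V$, $\varepsilon\in\Omega$, with
$$
\|\rho_\varepsilon\|\le4S\quad(\varepsilon\in\Omega),\qquad
\E\,\varepsilon_n\rho_\varepsilon(\gamma_n)=1\quad(n\in J).
$$
\end{lemma}

{\bf Proof.} For finitely supported complex sequences $t$, consider the
seminorm
$$
q(t)=\E\sup_{x\in V}\Big|\sum_nt_nr_n\gamma_n(x)\Big|.
$$
Cover $G$ by translates $V+y_1,\ldots,V+y_M$, and let $Z_i$ be the supremum of
$|\sum t_nr_n\gamma_n|$ over $V+y_i$. By (\ref{eq:contr}), applied in $C(V)$
with the multipliers $\gamma_n(y_i)$, we have $\E Z_i\le2q(t)$. A change of the
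sign $r_n$ changes $Z_i$ by at most $2|t_n|$. So the method of bounded
differences \cite{Mc} gives
$\E e^{u(Z_i-\E Z_i)}\le e^{u^2\|t\|_2^2/2}$ for $u>0$. By (\ref{eq:sidon}) and
the usual estimate for a maximum of subgaussian variables,
\begin{equation}
S^{-1}\|t\|_1\le\E\max_{i\le M}Z_i\le2q(t)+\sqrt{2\log M}\,\|t\|_2.
\label{eq:cover}
\end{equation}

We claim that, for some $n_1$,
\begin{equation}
\|t\|_1\le4S\,q(t)\qquad\mbox{whenever $t$ is supported in }\{n:n>n_1\}.
\label{eq:q}
\end{equation}
Otherwise there are disjointly supported sequences $t^{(1)},t^{(2)},\ldots$
with $\|t^{(j)}\|_1=1$ and $q(t^{(j)})<1/(4S)$. The average $t$ of the first
$k$ of them has $\|t\|_1=1$, $q(t)<1/(4S)$ and $\|t\|_2\le k^{-1/2}$. For large
$k$ this contradicts (\ref{eq:cover}).

By (\ref{eq:q}), the map
$\sum_{n\in J}t_n\varepsilon_n\gamma_n\mapsto\sum_{n\in J}t_n$ is a linear
functional of norm at most $4S$ on a subspace of $L^1(\Omega;C(V))$. Extend it
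by the Hahn--Banach theorem. As $\Omega$ is finite, the extension has the form
$F\mapsto\E\int F(\varepsilon)\,d\rho_\varepsilon$, with
$\|\rho_\varepsilon\|\le4S$ for each $\varepsilon$. These are the required
measures.

\medskip

We come to the main lemma. The convolution with a Riesz product in its proof is
Drury's device \cite{Dr}, and the idea of applying it to measures obtained from
a randomized norm is Rider's \cite{Ri}. We average over translations in a small
neighborhood only, instead of over the whole group. This keeps the support
small, and it is what gives rise to the clusters.

\begin{lemma}
\label{lem:main}
Let $U$ be a neighborhood of $0$, and let $0<\eta\le1$. There is an $n_0$ with
the following property. For every finite set $J\subset\{n:n>n_0\}$, there are
measures $\tau_\varepsilon$ $(\varepsilon\in\Omega)$ and functions
$k_n:E\to\C$ $(n\in J)$ such that
\begin{enumerate}
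\item[(i)] $\tau_\varepsilon$ is supported in $U$, and
$\|\tau_\varepsilon\|\le222\,S^3\eta^{-1/2}$;
\item[(ii)] $k_n(\gamma_n)=1$, and $k_n$ is nonzero at no more than $S^2$
points;
\item[(iii)] $\big|\tau_\varepsilon(\gamma)-\sum_{n\in J}\varepsilon_n
k_n(\gamma)\big|\le\eta$ for all $\gamma\in E$ and $\varepsilon\in\Omega$.
\end{enumerate}
\end{lemma}

{\bf Proof.} Choose a compact neighborhood $V$ of $0$ with $V+V+V\subset U$,
and let $\psi$ be the probability measure $\mu(V)^{-1}\one_V\mu$. Define
$s\in(0,1)$ by $48S^2s^2=\eta$. By Bessel's inequality, the set
$$
D=\{\chi\in\Gamma:|\psi(\chi)|>s^2\}
$$
is finite. It contains the trivial character. Take $n_1$ from Lemma
\ref{lem:random}. By Lemma \ref{lem:cluster}, there is an $n_0\ge n_1$ such that
$|E\cap\gamma_nD|\le S^2$ for $n>n_0$.

Fix $J$, and let $\rho_\varepsilon$ be given by Lemma \ref{lem:random}. For
$I\subset J$ put $\varepsilon_I=\prod_{n\in I}\varepsilon_n$ and
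$\beta_I(\gamma)=\E\,\varepsilon_I\rho_\varepsilon(\gamma)$, and write
$\beta_n$ for $\beta_{\{n\}}$. Then $\beta_n(\gamma_n)=1$, and Parseval's
identity on $\Omega$ gives
\begin{equation}
\sum_{I\subset J}|\beta_I(\gamma)|^2\le16S^2\qquad(\gamma\in\Gamma).
\label{eq:parseval}
\end{equation}

For $b\in[-1,1]^J$ and $\omega\in\Omega$, let
$$
R_b(\omega)=\frac1{2s}\Big(\prod_{n\in J}(1+sb_n\omega_n)
-\prod_{n\in J}(1-sb_n\omega_n)\Big)
=\sum_{|I|\ {\rm odd}}s^{|I|-1}b_I\omega_I .
$$
Both products are nonnegative and have mean one, so $\E|R_b|\le1/s$. With
$\omega$ and $\omega'$ independent and uniform on $\Omega$, define
$$
\sigma_b=\E\big[R_b(\omega\omega')\,\rho_\omega*\rho_{\omega'}\big].
$$
This measure is supported in $V+V$, its norm is at most $16S^2/s$, and
$$
\sigma_b(\gamma)=\sum_{|I|\ {\rm odd}}s^{|I|-1}b_I\,\beta_I(\gamma)^2 .
$$
By (\ref{eq:parseval}), the terms with $|I|\ge3$ contribute at most $16S^2s^2$
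in absolute value. For complex $b$ with $|b_n|\le1$, put
$\sigma_b=\sigma_{{\rm Re}\,b}+i\sigma_{{\rm Im}\,b}$. Then
\begin{equation}
\|\sigma_b\|\le\frac{32S^2}s,\qquad
\Big|\sigma_b(\gamma)-\sum_{n\in J}b_n\beta_n(\gamma)^2\Big|\le32S^2s^2
\quad(\gamma\in\Gamma).
\label{eq:sigma}
\end{equation}

Now let $b(\varepsilon,y)=(\varepsilon_n\overline{\gamma_n(y)})_{n\in J}$, and
define
$$
\tau_\varepsilon=\int_V\delta_y*\sigma_{b(\varepsilon,y)}\,d\psi(y),
$$
where $\delta_y$ is the unit mass at $y$. The integral makes sense because
$\sigma_b$ is a finite combination of fixed measures, with coefficients
continuous in $b$. The measure $\tau_\varepsilon$ is supported in $V+V+V$, and
its norm is at most $32S^2/s=32\sqrt{48}\,S^3\eta^{-1/2}$. This proves (i). By
(\ref{eq:sigma}),
$$
\Big|\tau_\varepsilon(\gamma)-\sum_{n\in J}\varepsilon_n\,\beta_n(\gamma)^2\,
\psi(\gamma\overline{\gamma_n})\Big|\le32S^2s^2 .
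$$
For $\gamma\in E$, put
$k_n(\gamma)=\beta_n(\gamma)^2\psi(\gamma\overline{\gamma_n})$ if
$\gamma\in\gamma_nD$, and $k_n(\gamma)=0$ otherwise. Then (ii) holds. For fixed
$\gamma$, the terms of the last sum with $\gamma\notin\gamma_nD$ add up to at
most $16S^2s^2$, by (\ref{eq:parseval}) and the definition of $D$. Since
$48S^2s^2=\eta$, we obtain (iii).

\section{The local distribution of Banach valued Sidon series}

From now on $G$ is connected, so that $\Gamma$ is torsion free. As before,
$E=\{\gamma_n\}$ is a Sidon set with constant $S$. We have no control over the
differences between the characters in a cluster. To separate them, we therefore
need an estimate that depends on their number alone. This is supplied by the
following theorem, in which $|Z|$ denotes normalized Lebesgue measure on the
circle $\T$.

\begin{theorem}[Nazarov \cite{Na}]
\label{th:naz}
There is an absolute constant $C_0\ge1$ such that, if $Q$ is a trigonometric
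polynomial on $\T$ with at most $m$ nonzero coefficients, and $|Z|>0$, then
$$
\sum_k|\hat Q(k)|\le\Big(\frac{C_0}{|Z|}\Big)^{m-1}\sup_Z|Q|.
$$
\end{theorem}

\begin{lemma}
\label{lem:dual}
Let $\chi_1,\ldots,\chi_m\in\Gamma$ be distinct, and let $\mu(A_0)\ge a>0$.
There is a function $w$, vanishing outside $A_0$, such that
$$
|w|\le\Big(\frac{2C_0}a\Big)^m,\qquad\int w\chi_1\,d\mu=1,\qquad
\int w\chi_j\,d\mu=0\quad(1<j\le m).
$$
\end{lemma}

{\bf Proof.} Let $Q=\sum t_j\chi_j$, where $\sum|t_j|=1$. We first show that
\begin{equation}
\mu\big[\,|Q|<(a/2C_0)^{m-1}\big]\le a/2 .
\label{eq:small}
\end{equation}
This is trivial if $m=1$. If $m\ge2$ and $G=\T$, it follows by applying Theorem
\ref{th:naz} to the set in question. In general, the $\chi_j$ generate a free
abelian group. A basis of that group defines a homomorphism of $G$ onto some
$\T^d$, which preserves Haar measure. So we may assume that $G=\T^d$, and that
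$\chi_j$ has frequency $l_j\in\Z^d$. Choose $v\in\Z^d$ so that the integers
$l_j\cdot v$ are distinct. For each $x$, the function $u\mapsto Q(x+uv)$ is a
polynomial on $\T$ whose coefficients have absolute values $|t_j|$. Thus
(\ref{eq:small}) follows from the case of $\T$ and Fubini's theorem.

From (\ref{eq:small}) we get $\int_{A_0}|Q|\,d\mu\ge(a/2C_0)^m$. Hence the
functional $\sum t_j\chi_j\mapsto t_1$ has norm at most $(2C_0/a)^m$ on a
subspace of $L^1(A_0)$. A norm preserving extension of it gives $w$.

\medskip

We can now compare the maxima of independent copies. It is essential that the
constant below does not depend on the number of copies.

\begin{proposition}
\label{prop:max}
Let $\mu(A)>0$, and put
\begin{equation}
K=3552\,S^4\Big(\frac{4C_0}{\mu(A)}\Big)^{3S^2/2}.
\label{eq:K}
\end{equation}
For every $\nu_0\ge1$ there is an $n_0=n_0(E,A,\nu_0)$ such that, for every
Banach space $B$, every finite set $J\subset\{n:n>n_0\}$, and all sums
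$f=\sum_{n\in J}a_n\gamma_n$ and $X=\sum_{n\in J}a_nr_n$ with $a_n\in B$,
\begin{equation}
M_{2,\nu}(\|X\|)\le K\,M_{2,\nu}(\one_A\|f\|)\qquad(1\le\nu\le\nu_0).
\label{eq:max}
\end{equation}
If $A$ is open, then $n_0$ can be chosen independently of $\nu_0$.
\end{proposition}

{\bf Proof.} Put
$$
W=\Big(\frac{4C_0}{\mu(A)}\Big)^{S^2},\qquad\eta=\frac1{16WS^2},\qquad
L=222\,S^3\eta^{-1/2},
$$
so that $K=4WL$. Define $\theta>0$ by $32\,WSL\sqrt{\nu_0}\,\theta^{1/4}=1$. We
choose a set $A_0\subset A$ with $\mu(A_0)\ge\mu(A)/2$, and a neighborhood $U$
of $0$, such that
\begin{equation}
\mu[x\in A_0:x+y\notin A]\le\theta\qquad(y\in U).
\label{eq:U}
\end{equation}
In general we take $A_0=A$ and use the continuity of translation in $L^1(G)$.
If $A$ is open, we take $A_0$ compact and $A_0+U\subset A$, and then $U$ does
not depend on $\nu_0$. Let $n_0$, $\tau_\varepsilon$ and $k_n$ be given by Lemma
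\ref{lem:main} for this $U$ and $\eta$.

Consider the following functions on $G$ and on $G\times\Omega$:
$$
Q_n(x)=\sum_{l\in J}k_n(\gamma_l)\,a_l\gamma_l(x),\qquad
H(x,\varepsilon)=\sum_{n\in J}\varepsilon_nQ_n(x).
$$
We shall bound $X$ in terms of $H$, and then $H$ in terms of $f$.

By Lemma \ref{lem:main}(ii), the polynomial $Q_n$ involves at most $S^2$
characters, and its coefficient at $\gamma_n$ is $a_n$. By Lemma
\ref{lem:dual}, there are scalar functions $w_n$ with $|w_n|\le W\one_{A_0}$
and $\int w_nQ_n\,d\mu=a_n$. Thus
$$
X=\int_G\sum_{n\in J}\varepsilon_nw_n(x)Q_n(x)\,d\mu(x).
$$
Apply Jensen's inequality, and then (\ref{eq:contr}) for each fixed $x$. This
gives
\begin{equation}
\|X\|\prec2W\one_{A_0}\|H\|.
\label{eq:XH}
\end{equation}

Next, we have
$\int f(x+y)\,d\tau_\varepsilon(y)
=\sum_{l\in J}\tau_\varepsilon(\gamma_l)a_l\gamma_l(x)$. So, by Lemma
\ref{lem:main}(iii),
$$
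H(x,\varepsilon)=\int f(x+y)\,d\tau_\varepsilon(y)
+\sum_{l\in J}\lambda_l(\varepsilon)\,a_l\gamma_l(x),
\qquad|\lambda_l(\varepsilon)|\le\eta .
$$
Hence $\one_{A_0}\|H\|\le h_1+h_2+h_3$, where
\begin{align*}
h_1(x,\varepsilon)&=\int\one_A(x+y)\,\|f(x+y)\|\,d|\tau_\varepsilon|(y),\\
h_2(x,\varepsilon)&=\Big\|\sum_{l\in J}\lambda_l(\varepsilon)\,
a_l\gamma_l(x)\Big\|,\\
h_3(x,\varepsilon)&=\one_{A_0}(x)\int\one_{G\setminus A}(x+y)\,\|f(x+y)\|\,
d|\tau_\varepsilon|(y).
\end{align*}
Apply parts (b), (c) and (d) of Lemma \ref{lem:dom} for each fixed
$\varepsilon$, and average over $\varepsilon$. We get
\begin{equation}
h_1\prec L\one_A\|f\|,\qquad h_2\prec S\eta\|f\|\prec2S^2\eta\|X\|.
\label{eq:h12}
\end{equation}
By Minkowski's integral inequality, H\"older's inequality and (\ref{eq:U}), and
then by Lemma \ref{lem:dom}(e) with $\nu=1$,
$$
\|h_3\|_2\le L\theta^{1/4}\Big(\int_G\|f\|^4d\mu\Big)^{1/4}
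\le4SL\theta^{1/4}(\E\|X\|^2)^{1/2}.
$$
Therefore, for $\nu\le\nu_0$,
\begin{equation}
M_{2,\nu}(h_3)\le4SL\sqrt{\nu_0}\,\theta^{1/4}M_{2,\nu}(\|X\|).
\label{eq:h3}
\end{equation}
Combine (\ref{eq:XH}), (\ref{eq:h12}) and (\ref{eq:h3}) by means of Lemma
\ref{lem:dom}(a). By the choice of $\eta$ and $\theta$,
$$
M_{2,\nu}(\|X\|)\le2WL\,M_{2,\nu}(\one_A\|f\|)
+\Big(\frac14+\frac14\Big)M_{2,\nu}(\|X\|).
$$
This is (\ref{eq:max}).

\medskip

{\bf Proof of Theorem \ref{th:main}.} Let $K$ be given by (\ref{eq:K}), and let
$c$ be the largest of $3K$, $4(4SK)^4$ and the constant of Theorem \ref{th:AM}.
That theorem gives the second inequality in (\ref{eq:main}).

For the first, we may assume that $\delta\le1$. Take $n_0$ from Proposition
\ref{prop:max} with $\nu_0=1/\delta$, and put $u=P[\|X\|\ge3K\alpha]$. If
$u\le\delta$, there is nothing to prove. Otherwise the integer
$\nu=\lfloor1/u\rfloor$ satisfies $\nu\le\nu_0$ and
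$\frac1{2\nu}\le u\le\frac1\nu$. Let $g=\|X\|$ and $h=\one_A\|f\|$. By
(\ref{eq:max}) and Lemma \ref{lem:dom}(e),
$$
M_{2,\nu}(g)\le K\,M_{2,\nu}(h),\qquad
M_{4,\nu}(h)\le4S\,M_{2,\nu}(g)\le4SK\,M_{2,\nu}(h).
$$
Lemma \ref{lem:tail} now gives
$$
\mu[h\ge\alpha]\ge\frac u{4(4SK)^4}\ge c^{-1}P\big[\|X\|\ge c\alpha\big].
$$
If $A$ is open, a single $n_0$ serves for all $\nu$, and the argument applies
whenever $u>0$. This completes the proof.

\medskip

To restore the first $n_0$ characters, we need the scalar case of Theorem
\ref{th:zyg}. On the circle this is known \cite{Mi}. We derive it for all
connected groups from Proposition \ref{prop:max}, using a translation argument
of the kind found in Amrein and Berthier \cite{AB}. Let $L^2_E$ be the closed
span of $E$ in $L^2(G)$.

\begin{lemma}
\label{lem:scalar}
If $\mu(A)>0$, there is a constant $K_1$ such that
$\|g\|_2\le K_1\|\one_Ag\|_2$ for all $g\in L^2_E$.
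\end{lemma}

{\bf Proof.} By Proposition \ref{prop:max} with $\nu=1$ and $B=\C$,
\begin{equation}
\|g\|_2\le K\|\one_Ag\|_2\qquad\mbox{for $g$ in the closed span of }
\{\gamma_n:n>n_0\}.
\label{eq:cofinite}
\end{equation}
This applies to every set of positive measure. Hence the functions in $L^2_E$
that vanish on such a set form a finite dimensional space.

We show first that if $g\in L^2_E$ vanishes on $A$, then $g=0$. Put
$g_y=g(\cdot+y)$. For a neighborhood $U$ of $0$, let $Y_U$ be the linear span
of $\{g_y:y\in U\}$. Suppose that every $Y_U$ is infinite dimensional. Then we
can choose $y_1,y_2,\ldots$ so that the $g_{y_j}$ are linearly independent and
$$
\mu[x\in A:x+y_j\notin A]\le2^{-j-1}\mu(A).
$$
All the $g_{y_j}$ vanish on $A\cap\bigcap_j(A-y_j)$, which has positive
measure. This is a contradiction. So we can choose $U$ with $\dim Y_U$ finite
and as small as possible. Let $V$ be a symmetric neighborhood of $0$ with
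$V+V\subset U$. Then $Y_V=Y_U$, and translations by elements of $V$ map $Y_V$
into $Y_U$. Since $G$ is connected, $V$ generates $G$. Thus $Y_U$ is a finite
dimensional translation invariant space. It contains
$g*\gamma=\hat g(\gamma)\gamma$ for every $\gamma$, and so $g$ is a
trigonometric polynomial. By Lemma \ref{lem:dual}, all its coefficients are
zero.

If the lemma is false, there are $g_j\in L^2_E$ with $\|g_j\|_2=1$ and
$\|\one_Ag_j\|_2\to0$. Write $g_j=u_j+v_j$, where $u_j$ is the projection of
$g_j$ on the span of $\gamma_1,\ldots,\gamma_{n_0}$. After passing to a
subsequence, we may assume that $(u_j)$ converges. Then $(\one_Av_j)$
converges, and by (\ref{eq:cofinite}) so does $(v_j)$. The limit of $(g_j)$ has
norm one and vanishes on $A$, which is impossible.

\medskip

{\bf Proof of Theorem \ref{th:zyg}.} Let $f=\sum_{n\le N}a_n\gamma_n$,
$X=\sum_{n\le N}a_nr_n$ and $I=(\int_A\|f\|^2d\mu)^{1/2}$. Applying Lemma
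\ref{lem:scalar} to $\varphi\circ f$, for $\varphi$ in the unit ball of $B^*$,
we get $\|a_n\|\le K_1I$ for every $n$. Take $n_0$ from Proposition
\ref{prop:max} with $\nu_0=1$. In both $f$ and $X$, the sum of the terms with
$n\le n_0$ has norm at most $n_0K_1I$ everywhere. We apply (\ref{eq:max}) to
the remaining terms, and find that
$$
(\E\|X\|^2)^{1/2}\le K_2I,\qquad K_2=n_0K_1+K(1+n_0K_1).
$$
Thus $Z=\one_A\|f\|^2$ satisfies $\E Z\ge K_2^{-2}\,\E\|X\|^2$. By Lemma
\ref{lem:dom}(e), we also have $\E Z^2\le(4S)^4(\E\|X\|^2)^2$. Now
(\ref{eq:zyg}) follows from (\ref{eq:PZ}).

\begin{remark}
\label{rem:sharp}
{\rm If $G$ is not connected, it has a character $\chi\ne1$ of finite order.
Then $1-\chi$ vanishes on the open subgroup $\ker\chi$. So the validity of
Theorem \ref{th:zyg} for all Sidon sets characterizes connected groups.

For no infinite $E$ can we take $\delta=0$ in Theorem \ref{th:main} for all
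compact sets $A$. To see this, split the indices into consecutive blocks $J_k$
of length $16^k$, $k\ge1$. Put $f_k=\sum_{n\in J_k}\gamma_n$ and
$A=\bigcap_k[\,|f_k|\le8^k]$. By Chebyshev's inequality,
$\mu(A)\ge1-\sum_k4^{-k}=2/3$. On the other hand, $\sum_{n\in J_k}r_n$ takes
the value $16^k$ with positive probability.}
\end{remark}

We turn to applications. Kolmogorov's zero--one law is not available for a
general Sidon set, and the next theorem takes its place.

\begin{theorem}
\label{th:01}
Let $a_1,a_2,\ldots\in B$. If $\sum a_nr_n$ converges almost surely, then
$\sum a_n\gamma_n$ converges almost everywhere. Otherwise $\sum a_n\gamma_n$
diverges almost everywhere. The same alternative holds for the boundedness of
the partial sums.
\end{theorem}

{\bf Proof.} For $0\le M<N$, let
$$
F_{M,N}=\max_{M<k\le N}\Big\|\sum_{M<n\le k}a_n\gamma_n\Big\|,\qquad
F_M=\sup_NF_{M,N},
$$
and define $R_{M,N}$ and $R_M$ in the same way with $r_n$ in place of
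$\gamma_n$. Then $F_{M,N}$ and $R_{M,N}$ are the norms of a Sidon sum and a
Rademacher sum with the same coefficients in $\ell_\infty^{N-M}(B)$. The Sidon
series converges at $x$ exactly when $F_M(x)\to0$. Since $F_{M'}\le2F_M$ for
$M'\ge M$, this happens almost everywhere if and only if $F_M\to0$ in measure.
The same remarks apply to $R_M$.

Letting $N\to\infty$ in Theorem \ref{th:AM}, we get
$\mu[F_M>\alpha]\le cP[R_M\ge\alpha/c]$. So almost sure convergence, or
boundedness, passes from the Rademacher series to the Sidon series. In the
other direction, Theorem \ref{th:zyg} and monotone convergence give
\begin{equation}
\|R_M\|_2\le C(E,A)\sup_AF_M\qquad\mbox{whenever }\mu(A)>0.
\label{eq:RM}
\end{equation}
If the Sidon series converges on a set of positive measure, then by Egorov's
theorem $F_M\to0$ uniformly on some $A$ with $\mu(A)>0$. Hence
$\|R_M\|_2\to0$. If the partial sums are bounded on a set of positive measure,
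then $F_0$ is bounded on some such $A$, and (\ref{eq:RM}) shows that
$R_0<\infty$ almost surely.

\medskip

Because the constant (\ref{eq:K}) depends on $A$ only through its measure,
rates of growth can be transferred in a quantitative form.

\begin{theorem}
\label{th:limsup}
Let $a_1,a_2,\ldots\in B$ and $0<b_N\to\infty$. Let $\lambda\in[0,\infty]$ be
the almost sure value of $\limsup_Nb_N^{-1}\|\sum_{n\le N}a_nr_n\|$, and let
$$
\Lambda(x)=\limsup_{N\to\infty}b_N^{-1}
\Big\|\sum_{n\le N}a_n\gamma_n(x)\Big\|.
$$
If $\lambda$ is $0$ or $\infty$, then $\Lambda=\lambda$ almost everywhere.
Otherwise
$$
\Lambda\le c\lambda\quad\mbox{almost everywhere},\qquad
\mu[\Lambda<t\lambda]\le c\,t^{2/(3S^2)}\quad(t>0),
$$
where $c$ depends only on $S$.
\end{theorem}

{\bf Proof.} Write $f_N$ and $X_N$ for the partial sums of the two series. If
$u>\lambda$, then $P[\sup_{N\ge M}\|X_N\|/b_N\ge u]\to0$ as $M\to\infty$.
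Theorem \ref{th:AM}, applied in finite $\ell_\infty$-sums of $B$ as in the last
proof, gives $\mu[\Lambda>cu]=0$. This proves the upper bound, and settles the
case $\lambda=0$.

Now let $u<\infty$, and suppose that $\mu[\Lambda<u]>a>0$. There are an $N_1$
and a set $A$ with $\mu(A)\ge a$ such that $\|f_N\|\le ub_N$ on $A$ for all
$N\ge N_1$. Take $n_0$ from Proposition \ref{prop:max} for this $A$, with
$\nu_0=1$. Given $\zeta>0$, choose $M>\max(N_1,n_0)$ so that
$\sum_{n\le n_0}\|a_n\|\le\zeta b_N$ for $N\ge M$. For $M'>M$, the Sidon sum
$$
\big((f_N-f_{n_0})/b_N\big)_{M\le N\le M'}
$$
has values in an $\ell_\infty$-sum of copies of $B$. It involves only indices
$n>n_0$, and its norm is at most $u+\zeta$ on $A$. By (\ref{eq:max}) and
monotone convergence,
$$
\Big(\E\sup_{N\ge M}\frac{\|X_N-X_{n_0}\|^2}{b_N^2}\Big)^{1/2}\le K(u+\zeta).
$$
The left side is at least $\lambda$. Letting $\zeta\to0$, we get
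$$
\lambda\le3552\,S^4(4C_0/a)^{3S^2/2}\,u .
$$
If $\lambda=\infty$ this is impossible, and so $\Lambda=\infty$ almost
everywhere. If $0<\lambda<\infty$, take $u=t\lambda$ and solve for $a$.

\medskip

Combining this with Khintchine's law of the iterated logarithm for the
Rademacher functions, we obtain the following.

\begin{corollary}
\label{cor:lil}
Let $\gamma_1,\gamma_2,\ldots$ be any enumeration of an infinite Sidon set of
characters of a connected group. Then, for almost every $x$,
$$
0<\limsup_{N\to\infty}
\frac{|\gamma_1(x)+\cdots+\gamma_N(x)|}{\sqrt{2N\log\log N}}\le c,
$$
where $c$ depends only on the Sidon constant.
\end{corollary}

For Hadamard sequences in increasing order, the upper limit is a constant, by
the theorem of Erd\H os and G\'al \cite{EG}. The effect of permuting a lacunary
sequence is studied in \cite{ABT}. In our generality the upper limit need not
be bounded away from zero, as an example of Erd\H os--Fortet type shows (see
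\cite{Ka}). For the Sidon set $4,5,16,17,\ldots,4^j,4^j+1,\ldots$, the even
partial sums are $(1+e^{ix})\sum_{j\le N}e^{i4^jx}$. Hence
$\Lambda(x)\le c|1+e^{ix}|$, and $\mu[\Lambda<t]$ is at least a constant
multiple of $t$ for small $t$. So the bound in Theorem \ref{th:limsup} cannot
be better than a power of $t$. We do not claim that our exponent is the best
one.

Finally, we point out what our method does not give. The number $n_0$ depends
on the modulus of continuity of $\one_A$ in $L^1(G)$, and Lemma
\ref{lem:scalar} is proved by compactness. We do not know whether the constant
in Theorem \ref{th:zyg} can be chosen to depend only on $S(E)$ and $\mu(A)$.

\end{document}
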